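# Number fluctuation in a one-dimensional quantum gas with a general repulsive interaction

Claude

*Autonomous unpublished manuscript*

## Abstract

Bhaduri, Murthy and Tran showed that the low-temperature divergence of the grand canonical number fluctuation is absent in the exactly solvable Calogero–Sutherland model. We prove a bound that requires no exact solution. For impenetrable bosons or spinless fermions on a line, with any integrably decaying repulsion that is a convex function of $\log r$,
$$\frac{(\delta N)^2}{N}\le\frac{nk_BT}{P}\le\min\Big\{1,\ \frac{3mk_BT}{\pi^2\hbar^2n^2}\Big\}$$
in the thermodynamic limit. This holds at every density $n$, positive temperature and coupling strength. In a harmonic trap, $(\delta N)^2$ averaged over any interval of chemical potential is asymptotically at most $\sqrt3\,k_BT/\hbar\omega$. The proof rests on an exact property of the canonical ensemble: the free energy of $N$ particles is convex in the logarithm of the volume.

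## I. Introduction

In the grand canonical ensemble (GCE), the number fluctuation of an ideal Bose gas becomes macroscopic at low temperature. Landau and Lifshitz [1] asserted that interactions, however weak, make it finite. Bhaduri, Murthy and Tran [2] confirmed this for the one-dimensional Calogero–Sutherland model (CSM) [3] and for a two-dimensional mean-field model. Both confirmations use a mapping onto an ideal gas with exclusion statistics. That mapping is unavailable for other potentials, such as the dipolar $1/r^3$.

Other one-dimensional results are of several kinds:

- The contact interaction is exactly solvable [4].
- Sukhov [5] excluded phase transitions at fixed $T>0$ for a class of continuum quantum gases.
- Pastur [6] proved that the pressure is Lipschitz in the density, which bounds the compressibility from below.
- Weakly coupled lattice fermions are controlled by renormalization [7], and the dipolar ground state has been studied numerically [8].

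We know of no published upper bound on the number fluctuation of a non-solvable continuum gas that holds at all couplings and temperatures and vanishes as $T\to0$. We prove one here. It covers all integrably decaying power laws, screened Coulomb potentials, hard rods and their sums.

The tools have the following origins. Brascamp and Lieb [9] used the log-concavity of ordered paths for the one-dimensional plasma. Our Gaussian inequality is a variant of the B-theorem, and its proof follows Cordero-Erausquin, Fradelizi and Maurey [10]. Parameter-dependent potentials are treated in [11], and symmetry groups in [12]. The B-theorem was applied to Brownian paths, for a Dirichlet eigenvalue problem, in [13]. Convexity in $N$ of the classical ground state energy on a line is proved in [14].

Sect. II states the result and proves it, first in a box and then in a trap. It uses one proposition on the canonical ensemble, which is proved in Sect. III. Sect. IV discusses sharpness and scope. The Gaussian inequality is in the Appendix.

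## II. Fluctuations in GCE

Set $\hbar=m=k_B=1$ and $\beta=1/T$. Consider
$$H=-\frac12\sum_{i=1}^N\frac{\partial^2}{\partial x_i^2}+\sum_{i<j}w(x_j-x_i),\qquad 0<x_1<\dots<x_N<L,\tag{1}$$
with Dirichlet boundary conditions. This describes spinless fermions and impenetrable bosons [15]. Bosons are automatically impenetrable when $w$ is not integrable at the origin, however small its coefficient.

We put $w=\infty$ for $r\le a$, where $a\ge0$ is a possible hard core. For $r>a$ we assume that $w$ is finite, that $w=O(r^{-1-\epsilon})$ at infinity for some $\epsilon>0$, and that for some $b\ge0$
$$w\ \text{is a convex function of }\log(r+b).\tag{2}$$
Then $w$ is nonnegative, non-increasing and convex. For smooth $w$, condition (2) says that $(r+b)|w'(r)|$ does not increase.

The value $b=0$ covers $\lambda/r^s$ with $s>1$, $\lambda e^{-\kappa r}/r$, $\lambda/\sinh^2r$ and hard rods, for every $\lambda\ge0$. Positive $b$ admits bounded potentials such as $\lambda e^{-r/b}$.

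Let $g\ge1$ be any number for which $w(r)-g(g-1)/r^2$ is non-increasing. The value $g=1$ is always allowed.

Write $Z_N(L)=\mathrm{Tr}\,e^{-\beta H}$ and $F_N=-T\log Z_N$, and let $-P_N(L)$ be the right derivative of $F_N$ in $L$. It is standard [16] that $f(\ell)=\lim F_N(N\ell)/N$ exists for $\ell>a$, and that the GCE pressure is $p(\mu)=\max_n[\mu n-nf(1/n)]$. Let $-P(n)$ be the right derivative of $f$ at $\ell=1/n$.

**Proposition.**

(a) For every $N$ and $T>0$, $F_N(L)$ is a convex, non-increasing function of $\log[L+(N+1)b]$.

(b) $P(n)\ge\max\{nT,\ \pi^2g^2n^3/3\}$.

By (a), $(\ell+b)P$ is non-increasing in $\ell$. Equivalently, as measures,
$$dP\ge\frac{P\,dn}{n(1+nb)}.\tag{3}$$
Since $P>0$, $f$ is strictly convex. Moreover $f\to-\infty$ as $\ell\to\infty$ by (b), and $f\to+\infty$ as $\ell\downarrow a$ because of the kinetic energy. Each $\mu$ therefore determines a unique density $n(\mu)\in(0,1/a)$, which is continuous in $\mu$.

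**Theorem.** Let $T>0$, and let $(\delta N)^2=\langle N^2\rangle-\langle N\rangle^2$ in the GCE.

(i) In the box, for every $\mu$, with $n=n(\mu)$,
$$\limsup_{L\to\infty}\frac{(\delta N)^2}{\langle N\rangle}\le(1+nb)\frac{nT}{P(n)}\le(1+nb)\min\Big\{1,\frac{3T}{\pi^2g^2n^2}\Big\}.\tag{4}$$

(ii) With the box replaced by the trap $\omega^2x^2/2$, for all $\mu_1<\mu_2$,
$$\lim_{\omega\to0}\ \frac{\omega}{\mu_2-\mu_1}\int_{\mu_1}^{\mu_2}(\delta N)^2\,d\mu\le\sqrt{3\,[1+n(\mu_2)b]}\ \frac Tg.\tag{5}$$

The proofs use the Feynman–Kac formula. It expresses $Z_N$ as an integral over $N$ ordered Brownian loops $x_i(\tau)$ of period $\beta$. With $q$ time slices, $Z_N$ is the limit as $q\to\infty$ of
$$\Big(\frac q{2\pi\beta}\Big)^{Nq/2}\int\exp\Big[-\frac q{2\beta}\sum_{i,\tau}(x_i^{\tau+1}-x_i^\tau)^2-\frac\beta q\sum_\tau W(x^\tau)\Big]dx,\tag{6}$$
where $\tau\in\mathbb Z_q$ and $W$ contains the interaction and the walls. The convergence is dominated, and loops that touch a constraint without crossing it have measure zero. Inequalities proved for (6) therefore pass to the limit.

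Split each loop into its centroid $\bar x_i$ and a shape of zero time average. Choose linear coordinates $z$ for the shapes in which the kinetic term is $|z|^2/2$. A shift by one time step acts on $z$ as an orthogonal map $R$ of finite order. It has no nonzero fixed vector.

We use three published inequalities.

1. *Prékopa* [17]. Marginals of a log-concave function are log-concave.

2. *Four functions* [18]. If nonnegative functions on $\mathbb R^D$ satisfy $f_1(x)f_2(y)\le f_3(x\vee y)f_4(x\wedge y)$, with coordinatewise maximum and minimum, then $\int f_1\int f_2\le\int f_3\int f_4$. The hypothesis holds when all four equal the integrand of (6). Indeed, each term of the action either depends on one coordinate or is convex in a difference of two. In particular the FKG inequality holds: increasing and decreasing functions of the loops are negatively correlated.

3. *Hargé* [19]. Let a probability measure have mean zero and a log-concave density with respect to a centred Gaussian. Then the expectation of any convex function is at most its Gaussian expectation.

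The law of $z$ has such a density by Prékopa's theorem, and it has mean zero by $R$-invariance. The oscillation $\operatorname{osc}x_i=\max_\tau x_i-\min_\tau x_i$ is convex in $z$. Hence
$$\langle\operatorname{osc}x_i\rangle\le c\sqrt\beta,\tag{7}$$
with the absolute constant $c$ of a free loop. The same argument applies when the walls constrain only the centroids.

### A. Fluctuations in a box

The Proposition controls changes of volume at fixed $N$. To control changes of $N$, we show that removing $k$ particles has at least the effect of moving a wall by almost $k/n$.

*Step 1: comparison of particle number and volume.* Let $1\le k\le N$ and $M=N+k$. Let $Y(s,t)$ be the partition function of $M$ ordered loops in $[0,L]$, with two changes. The left wall of the first $k$ loops is moved to $-s$, and the right wall of the last $k$ loops is moved to $L+t$.

Take $s\le s'$ and $t\le t'$. If $x$ is allowed for $(s,t)$ and $y$ for $(s',t')$, then $x\vee y$ is allowed for $(s,t')$ and $x\wedge y$ for $(s',t)$. The four functions inequality gives
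$$Y(s,t)\,Y(s',t')\le Y(s,t')\,Y(s',t).$$
Therefore
$$Q(s,t)=\frac{Y(0,0)\,Y(s,t)}{Y(s,0)\,Y(0,t)}$$
is non-increasing in both variables, and $Q(0,0)=1$.

Now let $s\to\infty$ and rescale the starting points of the released loops by $s$. Since $w\ge0$ and $w(\infty)=0$, dominated convergence gives
$$s^{-k}Y(s,0)\to c_kZ_N(L),\qquad s^{-2k}Y(s,s)\to c_k^2Z_{N-k}(L),$$
with $c_k=(2\pi\beta)^{-k/2}/k!$. By reflection, $Y(0,s)=Y(s,0)$. Thus
$$\lim_{s\to\infty}Q(s,s)=\frac{Z_{N+k}(L)\,Z_{N-k}(L)}{Z_N(L)^2}.$$
Taking $k=1$ shows that $\phi(N)=\beta[F_N(L)-\mu N]$ is convex in $N$.

For $d>0$ we have $Y(d,d)\le Z_M(L+2d)$ and $Y(d,0)=\theta Z_M(L+d)$. Here $\theta$ is the probability, for $M$ loops in $[0,L+d]$, that $x_{k+1}(\tau)>d$ for all $\tau$. Since $Q(s,s)\le Q(d,d)$ for $s\ge d$,
$$\phi(N+k)+\phi(N-k)-2\phi(N)\ge\beta\big[F_M(L)+F_M(L+2d)-2F_M(L+d)\big]+2\log\theta.\tag{8}$$

*Step 2: $\theta$ is close to one.* Put $\ell=1/n(\mu)$ and fix $a<\ell_0<\ell_1<\ell_2<\ell_3<\ell$. Take $d=k\ell_0$ and suppose that $L'=L+d\ge M\ell_3$. We claim that for large $k$,
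$$1-\theta\le C/k,\tag{9}$$
with $C$ independent of $k$, $M$ and $L$.

Let $X$ be the partition function of $M$ loops in $[0,L']$ with the extra constraint $\max_\tau x_k<k\ell_1$. Let $X'$ be the same quantity with the left wall moved to $-h$, where $h=k(\ell_2-\ell_1)$.

Integrating out the loops $k+1,\dots,M$ leaves a weight that is a decreasing function of the first $k$ loops. The event $\min_\tau x_1>0$ is increasing. The FKG inequality for $k$ loops in $[-h,k\ell_1]$ therefore gives
$$\frac X{X'}\le\frac{Z_k(k\ell_1)}{Z_k(k\ell_2)}=e^{-\beta h[P_{12}+o(1)]},\qquad P_{ij}=\frac{f(\ell_i)-f(\ell_j)}{\ell_j-\ell_i}.$$
By convexity of $F_M$ in the length,
$$X'\le Z_M(L'+h)\le Z_M(L')\,e^{\beta hP_M(L')},\qquad P_M(L')\le P_M(M\ell_3)\le P_{23}+o(1).$$
Strict convexity of $f$ gives $P_{12}>P_{23}$. So the probability $X/Z_M(L')$ is exponentially small in $k$.

If $x_{k+1}$ reaches $d$, then either $\max_\tau x_k<k\ell_1$ or $\operatorname{osc}x_k\ge k(\ell_1-\ell_0)$. The second event has probability $O(1/k)$ by (7). This proves (9).

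*Step 3: the variance.* Put $\Lambda=L'+(M+1)b$. The geometric mean of $\Lambda-d$ and $\Lambda+d$ is at most $\Lambda-d^2/2\Lambda$. Part (a) of the Proposition therefore gives
$$F_M(L)+F_M(L+2d)-2F_M(L+d)\ge\frac{d^2P_M(L')}{\Lambda}.\tag{10}$$

Fix $\varepsilon>0$ and set
$$k=\lceil L^{2/5}\rceil,\qquad\sigma^2=(1+\varepsilon)(1+nb)\,\frac{n^2TL}{P(n)}.$$
Choose $\ell_0<\ell$ and $\ell_4>\ell$ close to $\ell$, and then $\eta>0$ small. For large $L$ and $|N/L-n|\le2\eta$, we have $\ell_3\le L'/M\le\ell_4$. Hence $P_M(L')\ge P(1/\ell_4)-o(1)$, and $P(1/\ell_4)\to P(n)$ as $\ell_4\downarrow\ell$. Since $1/k=o(k^2/L)$, Eqs. (8)–(10) yield
$$\phi(N+k)+\phi(N-k)-2\phi(N)\ge k^2/\sigma^2\tag{11}$$
for all such $N$.

Let $N_*$ minimize $\phi$. The convex functions $\phi/L$ converge to a strictly convex limit, so $N_*/L\to n$. By (11),
$$\phi(N_*+(j+1)k)-\phi(N_*+jk)\ge jk^2/\sigma^2\qquad\text{for }0\le jk\le\eta L.$$
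The increments of $\phi$ are non-decreasing, so for every $i\ge0$,
$$\phi(N_*+i+1)-\phi(N_*+i)\ge u_i:=\big(\min\{i,\lfloor\eta L\rfloor\}-2k\big)_+/\sigma^2.$$

Put $\gamma_i=\exp(-\sum_{j<i}u_j)$. The ratio $e^{-\phi(N_*+i)}/\gamma_i$ is non-increasing in $i$, and $e^{-\phi}$ is the GCE weight. Consequently
$$\big\langle(N-N_*)^2\,\big|\,N\ge N_*\big\rangle\le\frac{\sum_ii^2\gamma_i}{\sum_i\gamma_i}=(1+o(1))\,\sigma^2,$$
where we used $k\ll\sigma\ll L$. The same argument applies to $N<N_*$.

Thus $(\delta N)^2\le(1+o(1))\sigma^2$ and $\langle N\rangle/L\to n$. Letting $\varepsilon\to0$ proves the first inequality in (4). The second is part (b) of the Proposition. ∎

### B. Fluctuations in a harmonic trap

Let $\Xi_\omega$ be the grand partition function in the trap. We first show that the local density approximation becomes exact:
$$\lim_{\omega\to0}\omega T\log\Xi_\omega(\mu)=\int p(\mu-x^2/2)\,dx.\tag{12}$$

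*Lower bound.* Place boxes of length $D$, separated by gaps $\alpha D$, in the region $|\omega x|\le A$. In each box, bound the trap by its maximum and keep only the optimal particle number, which is $O(D)$. The interaction with the other boxes is $O(D^{1-\epsilon})$ per box. Now let $\omega\to0$, $D\to\infty$, $\alpha\to0$ and $A\to\infty$, in this order.

*Upper bound.* Divide the line into cells of length $D$, and assign each loop to the cell containing its centroid. Drop the interaction between cells. By Jensen's inequality, the time-averaged trap energy of a loop is at least the minimum $V_I$ of the trap on its cell $I$. Hence
$$\Xi_\omega(\mu)\le\prod_I\tilde\Xi_D(\mu-V_I),$$
where $\tilde\Xi_D$ counts ordered interacting loops with centroids in $[0,D]$.

For each particle number, (7) shows that with probability at least $1/2$ the first and last loops both have oscillation at most $4c\sqrt\beta$. In that event all loops lie in a fixed box of length $D+8c\sqrt\beta$. So $\tilde\Xi_D$ is at most twice the grand partition function of that box, and
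$$\limsup_{D\to\infty}\ (T/D)\log\tilde\Xi_D\le p.$$
Dropping all interactions also gives $\log\tilde\Xi_D(\mu)\le De^{\beta\mu}/\sqrt{2\pi\beta}$, which supplies an integrable majorant. Letting $\omega\to0$ and then $D\to\infty$ completes the proof of (12).

The functions in (12) are convex in $\mu$ and the limit is differentiable, so the derivatives converge:
$$\omega\langle N\rangle\to\mathcal N(\mu)=\int n(\mu-x^2/2)\,dx=2\int\sqrt{2\,[\mu-\mu(\nu)]_+}\;d\nu.$$
Here $\mu(\nu)$ is the chemical potential of the uniform gas at density $\nu$. Since $(\delta N)^2=T\,\partial\langle N\rangle/\partial\mu$, the limit in (5) equals $T$ times the average over $[\mu_1,\mu_2]$ of
$$\mathcal N'(\mu)=2\int_0^{n(\mu)}\frac{d\nu}{\sqrt{2\,[\mu-\mu(\nu)]}}.$$

Let $K=3[1+n(\mu_2)b]$. The Gibbs–Duhem relation $dP=\nu\,d\mu$, together with (3) and part (b), gives $d\mu(\nu)\ge\pi^2g^2\nu\,d\nu/K$ for $\nu\le n(\mu_2)$. Therefore
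$$2[\mu-\mu(\nu)]\ge\frac{\pi^2g^2}{K}\,\big[n(\mu)^2-\nu^2\big].$$
Inserting this in the integral gives $\mathcal N'(\mu)\le\sqrt K/g$, which proves (5). ∎

## III. Free energy in the canonical ensemble

We now prove the Proposition. Part (a) uses the following inequality, which is proved in the Appendix.

**Lemma.** Let $R$ be an orthogonal map of finite order with no nonzero fixed vector. Let $V(t,z)$ be jointly convex, bounded below and possibly infinite, with $V(t,Rz)=V(t,z)$. Then
$$I(t)=\int\exp\big[-\tfrac12e^{2t}|z|^2-V(t,z)\big]\,dz$$
is log-concave on the interior of the set where it is positive.

*Proof of (a).* Put $e^t=L+(N+1)b$, and change variables in (6) by $x_i+ib=e^ty_i$. The Jacobian is $e^{Nqt}$, and the kinetic term becomes $e^{2t}|z|^2/2$, where $z$ now describes the shapes of the loops $y_i$.

The pair potential is $w(\rho-jb)$, where $\rho=e^t(y_{i+j}-y_i)$ and $j\ge1$. With $r=\rho-jb$, its one-sided derivative in $\log\rho$ is
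$$-\frac{r+jb}{r+b}\cdot(r+b)\,|w'(r)|.$$
Both factors after the minus sign are nonnegative and non-increasing. So $w(\rho-jb)$ is a convex, non-increasing function of $\log\rho$.

The walls are the constraints $e^ty_1>b$ and $e^t(1-y_N)>b$. They have the same form, with values $0$ and $\infty$.

Every term of $W$ is thus $\psi(t+\log A(y))$, where $A$ is affine and $\psi$ is convex and non-increasing. The term is infinite when $A(y)\le0$. Since $t+\log A(y)$ is concave, $W$ is jointly convex in $(t,y)$.

Now integrate over the centroids, which lie in $[0,1]^N$. By Prékopa's theorem the result is $e^{-V(t,z)}$ with $V$ jointly convex. This $V$ is bounded below and $R$-invariant. The Lemma shows that (6) is log-concave in $t$, and so is its limit $Z_N$. Enlarging the box can only increase $Z_N$, so $F_N$ is non-increasing. ∎

*Proof of (b).* Let $\lambda>1$. The map $x_i(\tau)\mapsto x_i(\tau)+(\lambda-1)\bar x_i$ preserves the shapes and increases all separations. It takes the box $L$ into the box $\lambda L$ with Jacobian $\lambda^N$. Hence $Z_N(\lambda L)\ge\lambda^NZ_N(L)$, which gives $P\ge nT$.

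Next write $H=H_0+U$, where $H_0$ contains the kinetic energy and the potential $g(g-1)/r^2$. Let $E_0$ be the ground state energy of $H_0$ in the box $L$. Dilating a wave function by $\lambda$ multiplies its $H_0$-energy by $\lambda^{-2}$ and does not increase its $U$-energy. The min–max principle gives
$$F_N(\lambda L)\le F_N(L)-(1-\lambda^{-2})E_0.\tag{13}$$

To bound $E_0$, embed the box in a ring of length $L_1=(1+\alpha)L$. For $r<L$, the function $(\pi/L_1)^2/\sin^2(\pi r/L_1)$ exceeds $1/r^2$ by $O_\alpha(L^{-2})$. Sutherland's ground state energy on the ring [3] then gives
$$E_0\ge\frac{\pi^2g^2N(N^2-1)}{6L_1^2}-O_\alpha(N^2/L^2).$$
Divide (13) by $N$ and take the thermodynamic limit. Letting $\alpha\to0$ and $\lambda\downarrow1$ gives $P\ge\pi^2g^2n^3/3$. ∎

## IV. Discussions

For $b=0$, the first bound in (4) reads $(\delta N)^2/N\le nT/P$. It is an equality for the classical ideal gas, so its constant cannot be improved. The explicit bounds, with $g=1$, contain no information about the strength or range of the potential. They vanish linearly as $T\to0$.

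The CSM shows how much is lost at low temperature. Its exact equation of state gives $(\delta N)^2/N\simeq T/(\pi^2g^2n^2)$ in the box and $(\delta N)^2\simeq T/(g\omega)$ in the trap. Our bounds exceed these values by factors of $3$ and $\sqrt3$. They remain valid when any further repulsion satisfying (2) with $b=0$ is added to the CSM.

The Proposition also passes to the limit $T=0$. Hence (3) excludes a jump of the density at every $T\ge0$.

The result has two limitations. First, it concerns impenetrable particles in one dimension. It does not cover the CSM with $g<1$, soft-core bosons, or the two-dimensional model of [2]. Some such restriction is needed for (4), since the ideal Bose gas violates it at every density. Second, the box bound holds at each $\mu$, while the trap bound is proved only after averaging over an arbitrarily short, fixed interval of $\mu$.

## Appendix: A Gaussian inequality

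We prove the Lemma by the method of [10]. The evenness assumed there is replaced by invariance under $R$, which in our application is the invariance of a trace under time translation.

The functions
$$V_j(t,z)=\inf_{t',z'}\big[V(t',z')+j\,|(t,z)-(t',z')|\big]$$
are convex, Lipschitz and $R$-invariant. For each $t$ in the interior of $\{I>0\}$, they increase to $V(t,z)$ for almost every $z$. Radial mollification preserves their properties. We may therefore assume that $V$ is smooth, with bounded first and second derivatives.

After translating $t$ and rescaling $z$, it suffices to show that $(\log I)''(0)\le0$. Let $\mathbb E$ denote expectation for the probability density proportional to $e^{-\Psi}$, where $\Psi=|z|^2/2+V(0,z)$. Then
$$(\log I)''(0)=\operatorname{Var}G-\mathbb E\big[2|z|^2+V_{tt}\big],\qquad G=|z|^2+V_t.\tag{A1}$$

Let $\mathcal L=\Delta-\nabla\Psi\cdot\nabla$. The functions $\mathcal Lu$, with $u$ smooth and compactly supported, are dense among the square-integrable functions of mean zero [10]. Since $G$ is $R$-invariant, averaging over the powers of $R$ gives
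$$\operatorname{Var}G=\sup_u\ \mathbb E\big[-2G\,\mathcal Lu-(\mathcal Lu)^2\big],$$
where the supremum is over $R$-invariant $u$. Put $\xi=\nabla u$. Integration by parts turns the expectation into
$$\mathbb E\big[\,4z\cdot\xi+2\,\xi\cdot\nabla V_t-\xi\cdot V_{zz}\,\xi-|\xi|^2-\|\nabla\xi\|^2\,\big].\tag{A2}$$

Convexity of $V$ in the direction $(1,-\xi)$ gives
$$2\,\xi\cdot\nabla V_t-\xi\cdot V_{zz}\,\xi\le V_{tt}.$$
The vector $\mathbb E\xi$ is fixed by $R$, so it vanishes. Since $\nabla^2\Psi\ge1$, the Brascamp–Lieb inequality [9] gives $\operatorname{Var}\xi_i\le\mathbb E|\nabla\xi_i|^2$ for each component. Hence $\mathbb E|\xi|^2\le\mathbb E\|\nabla\xi\|^2$.

It follows that (A2) is at most
$$\mathbb E\big[V_{tt}+4z\cdot\xi-2|\xi|^2\big]\le\mathbb E\big[V_{tt}+2|z|^2\big].$$
By (A1), $(\log I)''(0)\le0$. ∎
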